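# Bertini theorems over rings of integers without the abc conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Krishna proved Bertini theorems over a discrete valuation ring and asked for more general bases. We prove the Bertini theorems for reducedness, irreducibility, integrality and normality over ℤ, and over every ring of $S$-integers, for flat quasi-projective schemes of any dimension. We also prove the Bertini theorem for regularity for all arithmetic surfaces, and for subschemes of affine space of any dimension. In this generality, regular sections were previously known to exist only under the abc conjecture.

## 1. Introduction

### Known results

Over a discrete valuation ring, Ghosh and Krishna [GK, §6] construct hypersurface sections that preserve regularity, Serre's conditions $R_a+S_b$, reducedness, normality and integrality. Regular sections of regular projective schemes also exist over Noetherian local domains [BMP]. Over an arbitrary affine base, Gabber, Liu and Lorenzini [GLL] construct hypersurfaces that meet the fibres properly, without controlling their singularities.

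Over ℤ, infinitely many fibres must be controlled at once. The best results I know are these.

- Poonen [P1, Theorem 5.1] shows that the regular sections of a regular quasi-projective scheme have positive density. He **assumes the abc conjecture** and an auxiliary conjecture.
- Bhargava, Shankar and Wang [BSW1, BSW2] prove unconditional versions for $\mathbb A^1_{\mathbb Z}$ and $\mathbb P^1_{\mathbb Z}$.
- On a regular projective arithmetic variety, Xiaozong Wang [Wa] finds sections of degree $d$ with no singular point of residue characteristic at most $\exp(\varepsilon d)$.
- Charles [Ch] proves the irreducibility theorem for projective arithmetic varieties.
- Autissier [Au] obtains good hyperplane sections after enlarging the number field.

### New results

Throughout, $X\subset\mathbb P^n_{\mathbb Z}$ is a locally closed subscheme, flat over ℤ and of pure dimension $m\ge2$. A form $f$ defines the hypersurface $H_f$. We use three terms.

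- $f$ is **transverse** to $X$ at a closed point $z$ if $f\notin\mathfrak m_{X,z}^2$. If $X$ is regular at $z\in H_f$, this says that $X\cap H_f$ is regular of codimension one at $z$.
- A **fibre component** of $X$ is a positive-dimensional irreducible component of some $X\otimes\overline{\mathbb F}_p$. We say that $f$ **cuts** it if $f$ has a zero on it but does not vanish identically.
- A **jet condition** consists of a zero-dimensional closed subscheme $Z\subset\mathbb P^n_{\mathbb Z}$, possibly empty, a trivialization of $\mathcal O(1)|_Z$, and an element $\zeta\in H^0(Z,\mathcal O_Z)$. When working in $\mathbb A^n=\{x_0\neq0\}$, we trivialize by $x_0$.

Fix a jet condition and consider the following properties of $f$.

**(i)** $f|_Z=\zeta$.

**(ii)** $f$ cuts every fibre component of $X$.

**(iii)** If $X$ is irreducible, so is $X\cap H_f$. If $m\ge3$, then $H_f$ meets each irreducible component of $X_{\overline{\mathbb Q}}$ in an irreducible set.

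**(iv)** $f$ is transverse to $X$ at every closed point outside $Z$.

**Theorem A.** *Suppose that either (a) $m=2$, or (b) $X$ and $Z$ lie in $\mathbb A^n_{\mathbb Z}$. There is $D\ge1$, equal to $1$ in case (b), such that for every large multiple $d$ of $D$ there are infinitely many sections $X\cap H_f$ of degree $d$ satisfying (i)–(iv).*

**Theorem B.** *Let $X$ be arbitrary and let $\Pi$ be a finite set of primes. For every large $d$, a positive proportion of the forms of degree $d$ satisfy (i)–(iii), and satisfy (iv) outside a finite set of closed points, none of which lies above $\Pi$.*

Together these give the global form of the theorems of Ghosh and Krishna.

**Theorem C.** *There is $D\geq1$, equal to $1$ if $m\ge3$ or $X\subset\mathbb A^n_{\mathbb Z}$, such that for every large multiple $d$ of $D$ there are infinitely many sections $Y=X\cap H_f$ of degree $d$ with the following properties.*

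1. *$Y$ is an effective Cartier divisor, and $f$ cuts every fibre component of $X$.*
2. *$Y$ inherits from $X$ each of these properties: irreducible, reduced, integral, normal, $S_b$, and $R_a$ for $a\le m-2$.*
3. *If $m=2$ or $X\subset\mathbb A^n_{\mathbb Z}$, then $X_{\rm reg}\cap H_f$ is regular, and $Y$ inherits $R_a$ for every $a$.*

**Corollary D.** *Let $X$ be normal and integral. Every finite set of closed points of $X_{\rm reg}$ lies on a regular integral curve $X\cap H_{f_1}\cap\dots\cap H_{f_{m-1}}$ that is flat over ℤ. If $X$ is projective, this curve is the spectrum of the full ring of integers of a number field.*

These statements also hold over any ring of $S$-integers of a number field $L$. Indeed, a ℤ-basis of the linear forms over $\mathcal O_L$, containing the $x_i$, embeds $\mathbb P^n_{\mathcal O_L}$ in a projective space over ℤ. This embedding is compatible with $\mathcal O(1)$ and with the chart $x_0\ne0$.

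**What is not proved.** For projective regular $X$ with $m\ge3$, we obtain only isolated singularities. Theorem A is an existence theorem and does not give Poonen's density. Unlike [GK], we prescribe only zero-dimensional subschemes.

**Method.** Theorem B extends the unconditional part of Poonen's argument to singular and non-proper schemes. Theorem A is the main new point. We use sections $g(t)+w$, where $t$ and $w$ are fixed functions and $g$ is a variable monic polynomial. We construct $w$ by running the first step of Belyi's algorithm [Be] over $\mathbb Q(T)$; see [Pa] for another use of Belyi's argument on surfaces. Transversality then reduces to a simple sieve and to the regularity of finitely many rings $\mathbb Z[T]/(g+\rho)$, which [BSW1] controls.

## 2. Strata and uniform estimates

A **stratum** is an integral subscheme $V$ of a specified standard chart $\mathbb A^n_{\mathbb Z}$ such that:

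- $V$ is a principal open subset of its closure in the chart;
- some $r\ge0$ of the coordinates, say $x_1,\dots,x_r$, define an étale map from $V$ to $\mathbb A^r_{\mathbb Z}$ (a *horizontal* stratum) or to some $\mathbb A^r_{\mathbb F_\ell}$ (a *vertical* stratum).

Prime fields are perfect. So generic smoothness and Noetherian induction partition $X\setminus Z$ into finitely many strata. Fix such a partition. If $X\subset \mathbb A^n$, use that chart for all strata.

On $V$ we dehomogenize forms in its chart. Let $\partial_i$ be the derivations dual to $dx_1,\dots,dx_r$. Put
$$\nabla f=(\partial_1f,\dots,\partial_rf),\qquad \operatorname{Crit}(f|V)=\{\nabla f=0\},\qquad V_p=V\otimes\mathbb F_p .$$
For $r=0$, the critical locus is all of $V$.

Transversality to a subscheme of $X$ at $z$ implies transversality to $X$ at $z$. Also, each fibre component of $X$ contains a fibre component of some stratum. It therefore suffices to check (ii) and (iv) on the strata.

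**Lemma 1.** *Fix a stratum $V$ and $c\ge1$. There is a constant $C$ such that the following hold for all primes $p$, all $e\ge2$, and all $h\in\mathbb F_p[x]$ of degree at most $ce$.*

*(a) For $f$ uniformly random in $h+\mathbb F_p[x]_{\le e}$, the set $\operatorname{Crit}(f|V_p)$ is infinite with probability at most $e^Cp^{-\lfloor e/2\rfloor}$.*

*(b) Let $W$ be a fibre component of $V$ above $p$. Let $t\in\mathbb F_p[x]$ have degree at most $c$ and be nonconstant on $W$. For $a$ uniformly random in $\mathbb F_p[T]_{<e}$, the function $f=h+a(t)$ fails to cut $W$ with probability at most $e^Cp^{1-e}$.*

*Proof.* Add one coordinate so that $V$ is closed in affine space. The degree of an algebraic set will mean the sum of the degrees of its components. We use three standard facts (see [He] for the first two):

- $\deg(A\cap B)\le\deg A\cdot\deg B$.
- The closure of a linear projection of $A$ has degree at most $\deg A$.
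- $A$ has at most $(\deg A)\,q^{\dim A}$ points with coordinates in $\mathbb F_q$.

The geometric fibres of $V$ have degree $O(1)$, uniformly in $p$. In particular they have $O(1)$ components.

(a) We may assume $r\ge1$. The entries of $\nabla f$ are polynomials of degree $O(e)$. Put $k=\lfloor e/2\rfloor$ and $q=p^k$. The set $\Theta$ of generators of the field $\mathbb F_q$ over $\mathbb F_p$ has at least $q/2$ elements.

For $j\le r$ and $\tau\in\Theta$, let $V_{j,\tau}$ be the slice $x_j=\tau$ of $V\otimes\overline{\mathbb F}_p$. It has dimension at most $r-1$. The map
$$\mathbb F_p[T]_{<2k}\to\mathbb F_q^2,\qquad a\mapsto(a(\tau),a'(\tau))$$
is injective, hence bijective. Given $b\in\mathbb F_q^r$, let $a_j$ map to $(0,b_j)$, and let $a_i$ map to $(b_i,0)$ for $i\ne j$. Then
$$\phi_b=a_j(x_j)+\sum_{i\le r,\ i\ne j}a_i(x_j)\,x_i$$
has degree at most $e$, and $\nabla\phi_b=b$ on $V_{j,\tau}$.

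Thus $f+\phi_b$ has a critical point on $V_{j,\tau}$ exactly when $-b\in\nabla f(V_{j,\tau})$. The closure of this image has dimension at most $r-1$. It has degree at most $e^{O(1)}$, being the closure of a projection of the graph of $\nabla f$. So at most $e^{O(1)}q^{r-1}$ values of $b$ occur. Since $f+\phi_b$ has the same distribution as $f$, averaging over $b$ gives
$$\Pr\big[f\text{ has a critical point on }V_{j,\tau}\big]\le e^{O(1)}/q .$$
The expected number of slices containing a critical point is therefore at most $e^{O(1)}$.

Suppose the critical locus is infinite. It then contains a closed irreducible curve of degree at most $e^{O(1)}$. Some $x_j$ with $j\le r$ is nonconstant on this curve. It omits at most $e^{O(1)}$ values, because the number of places at infinity is bounded by the degree. So at least $q/2-e^{O(1)}$ slices contain a critical point. If this number is at least $q/4$, apply Markov's inequality. Otherwise $q\le e^{O(1)}$, and the claim is trivial.

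(b) The normalization of the projective closure of $W$ has $O(1)$ prime divisors at infinity. Suppose that $f$ has no zero on $W$. Then $\operatorname{div}(f)+(\deg f)H_\infty$ is an effective divisor of degree $O(e)$ supported on them. There are at most $e^{O(1)}$ such divisors, and $\operatorname{div}(f)$ determines $f|_W$ up to a scalar.

Hence all restrictions $f|_W$ that fail to cut $W$, including $0$, lie on at most $e^{O(1)}$ lines $\overline{\mathbb F}_p\cdot\phi$. Since $t|_W$ is transcendental, at most $p$ polynomials $a\in\mathbb F_p[T]$ have $a(t)|_W$ on a given line. Taking differences, each line accounts for at most $p$ of the $p^e$ choices of $f$. ∎

For $e$ large, these bounds are at most $p^{-2}$ **for all $p$ simultaneously**. This remains true after summing over the strata and their fibre components above $p$. Part (a) also gives the auxiliary conjecture [P1, Conjecture 5.2]; we use it only as a tool and claim no priority for it.

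**Lemma 2.** *Fix a prime $p$. For all large $d$ there is an integral form $f$ of degree $d$ with $f|_Z=\zeta$ such that, for every stratum $V$:*

- *$\operatorname{Crit}(f|V_p)$ is finite and contains no zero of $f$;*
- *$f$ cuts every fibre component of $V$ above $p$.*

*Proof.* We use Poonen's theorem in the following form ([P1, Theorem 1.3], [GK, Proposition 4.8]). Take finitely many disjoint smooth equidimensional subschemes of $\mathbb P^n_{\mathbb F_p}$, and a finite subscheme disjoint from them. As $d\to\infty$, a proportion bounded away from $0$ of the forms of degree $d$ are transverse to all the smooth subschemes and have a prescribed restriction to the finite one.

Apply this to the $V_p$ and to $Z\otimes\mathbb F_p$. Transversality to $V_p$ means that $f$ has no zero on $\operatorname{Crit}(f|V_p)$. The other requirements fail with probability tending to $0$, by Lemma 1. In part (b) of that lemma, take $t$ to be a coordinate that is nonconstant on $W$, and average over $h$.

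Lift the resulting form to an integral form $f'$. Then $\zeta-f'|_Z\in pH^0(Z,\mathcal O_Z)$. Integral forms of large degree surject onto $H^0(Z,\mathcal O_Z)$, so adding a multiple of $p$ to $f'$ gives $f|_Z=\zeta$. ∎

## 3. Sieves

Let $\mu$ denote density in $\mathbb Z^\nu$ with respect to the boxes $|a_i|<B^{\beta_i}$, as $B\to\infty$. For monic polynomials $g=T^e+a_1T^{e-1}+\dots+a_e$ we take $\beta_i=i$. Otherwise we take $\beta_i=1$.

A **sieve** is a family $(\Omega_p)$ in which $\Omega_p\subset\mathbb Z^\nu$ is a union of residue classes modulo a power of $p$. Its *survivors* are the points lying in no $\Omega_p$. Call it **admissible** if $\sum_p\mu(\Omega_p)<\infty$ and the upper density of
$$\bigcup_{p>M}\Omega_p\ \setminus\ \bigcup_{p\le M}\Omega_p$$
tends to $0$ as $M\to\infty$.

By the Chinese remainder theorem, the second condition says exactly that the survivors have density $\prod_p(1-\mu(\Omega_p))$. For an admissible sieve, this density is positive unless some $\Omega_p$ is all of $\mathbb Z^\nu$. It follows directly from the definition that admissibility is preserved by finite unions, and by enlarging finitely many $\Omega_p$.

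**Lemma 3.** *Let $f_a$, for $a\in\mathbb Z^\nu$, be an affine-linear family of integral polynomials, and let $V$ be a stratum. Define $\Omega_p$ by either of these conditions:*

- *$\operatorname{Crit}(f_a|V_p)$ is infinite;*
- *$f_a$ fails to cut some fibre component of $V$ above $p$.*

*If $\mu(\Omega_p)=O(p^{-2})$, the sieve is admissible, even after finitely many $\Omega_p$ are changed.*

*Proof.* For all but finitely many $p$, the condition says that $a\bmod p$ lies in a fixed constructible set $\mathcal B\subset\mathbb A^\nu_{\mathbb Z}$. For the first condition, this is constructibility of fibre dimension. For the second, pass to a finite extension of some $\mathbb Z[1/N]$ over which $V$ is a disjoint union of schemes with geometrically irreducible fibres. Then apply Chevalley's theorem to $\{f_a=0\}$ and $\{f_a\ne0\}$ on each piece.

Suppose that $\mathcal B_{\mathbb Q}$ had dimension at least $\nu-1$. Lang–Weil would give $\#\mathcal B(\mathbb F_p)\gg p^{\nu-1}$ for the infinitely many large primes that split completely in a suitable number field. This contradicts the hypothesis. So $\mathcal B$ lies in the zero set of two integral polynomials that are coprime over ℚ.

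Now apply Ekedahl's sieve in the form [P2, Lemma 5.1], which allows arbitrary boxes. It says that the set where two such polynomials have a common prime factor $p>M$ has upper density tending to $0$. ∎

The deep input is the following theorem. The local density in it is due to Lenstra.

**Theorem BSW** ([BSW1, Theorem 1.2]). *Let $e\ge2$. Among monic integral polynomials $g$ of degree $e$, those for which $\mathbb Z_p[T]/(g)$ is a maximal order have density $1-p^{-2}$. Those for which $\mathbb Z[T]/(g)$ is a maximal order have density $\prod_p(1-p^{-2})$.*

Maximality at $p$ means that $g$ is transverse to $\mathbb A^1_{\mathbb Z}$ at every closed point above $p$. This depends only on $g\bmod p^2$. Densities are invariant under translation. Hence, for each fixed $\rho\in\mathbb Z[T]_{<e}$, the sets
$$\Omega_p^\rho=\{g:\ g+\rho\in\mathfrak m_\tau^2\text{ for some closed point }\tau\in\mathbb A^1_{\mathbb Z}\text{ above }p\}$$
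form an admissible sieve with $\mu(\Omega_p^\rho)=p^{-2}$.

**Lemma 4.** *Let $\theta$ be an algebraic number of degree $s$, integral over $\mathbb Z[1/N]$, with $\mathbb Q(\theta)$ unramified outside $N$. Let $e\ge2s$. For $p\nmid N$, let $\Omega_p^\theta$ be the set of monic $g$ of degree $e$ with $g(\theta)\in\mathfrak p^2$ for some prime $\mathfrak p\mid p$ of $\mathbb Q(\theta)$. For $p\mid N$, let it be empty. This sieve is admissible, and $\mu(\Omega_p^\theta)\le s/p^2$.*

*Proof.* Since $\mathfrak p^2\cap\mathbb Z=p^2\mathbb Z$, each $\mathfrak p$ excludes at most one class of the constant term modulo $p^2$. This gives the local bound.

For the tail, discard the density-zero set where $g(\theta)=0$. If $g$ lies in the box and $0\ne g(\theta)\in\mathfrak p^2$, clearing denominators and taking norms gives $\mathrm N\mathfrak p\ll B^{es/2}$.

Fix $a_1,\dots,a_{e-s}$, and cover the range of the last $s$ coefficients by a grid of cubes of side $B_1=B^{e-s+1}$. Two distinct solutions of $g(\theta)\in\mathfrak p^2$ differ by a polynomial $b$ of degree less than $s$, with $0\ne b(\theta)\in\mathfrak p^2$. Taking norms, some coefficient of $b$ has size $\gg(\mathrm N\mathfrak p)^{2/s}$. So each cube contains $O(B_1^s(\mathrm N\mathfrak p)^{-2}+1)$ solutions.

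Summing over the relevant $\mathfrak p$ above primes $p>M$ gives $O(B_1^s/M+B^{es/2})$ solutions per cube. Since $e/2<e-s+1$, the second term is $o(B_1^s)$. The tail therefore has upper density $O(1/M)$. ∎

**Lemma 5.** *Let $f_a=h+\sum_{i=1}^\nu a_i\phi_i$ be a family of forms of one degree, or of polynomials if $X\subset\mathbb A^n$. Assume that the $\phi_i$ have no common zero on $X_{\mathbb Q}$. Assume also that $(h:\phi_1:\dots:\phi_\nu)$ maps each component of $X_{\mathbb Q}$ to a set of dimension at least $\min(2,m-1)$.*

*Then (ii) implies (iii) for all $a$ outside a set of density zero. Moreover, any positive-density set of $a$ satisfying (ii) yields infinitely many distinct sections.*

*Proof.* Suppose that $f_a$ satisfies (ii). Then $X\cap H_{f_a}$ is nonempty, its components have dimension $m-1$, and its closed fibres have dimension at most $m-2$. So every component meets the generic fibre, and (iii) can be checked there.

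Let $m\ge3$. Bertini's irreducibility theorem [Jo, §6] says that, for a map from an irreducible variety over $\overline{\mathbb Q}$ to projective space with image of dimension at least two, a general hyperplane has irreducible preimage. This gives the second assertion of (iii) for $a$ outside a proper closed subset. The first follows because each geometric component of an irreducible $X_{\mathbb Q}$ surjects onto $X_{\mathbb Q}$.

Let $m=2$ and let $X$ be irreducible. The variety $\{(z,a):f_a(z)=0\}$ is an affine-space bundle over $X_{\mathbb Q}$. It is irreducible of dimension $\nu$ and dominates $\mathbb A^\nu_{\mathbb Q}$. By Hilbert's irreducibility theorem, its fibres are irreducible outside a thin set. A thin set is a finite union of sets, each of which omits a fixed positive proportion of the classes modulo $p$ for infinitely many $p$ [Se, §3.6]. It therefore has density zero.

Finally, a set of positive density is Zariski dense, whereas passing through a given point of $X_{\mathbb Q}$ is a proper closed condition on $a$. So infinitely many sections occur. ∎

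## 4. Proof of Theorem B

Enlarge $\Pi$ to contain the primes below $Z$, and take $d$ large.

For $p\in\Pi$, require $f$ to be congruent to the form of Lemma 2 modulo a positive power of $p$ that kills the $p$-part of $H^0(Z,\mathcal O_Z)$.

For $p\notin\Pi$, require that for every stratum $V$ the set $\operatorname{Crit}(f|V_p)$ be finite, and that $f$ cut the fibre components of $V$ above $p$.

By Lemmas 1 and 3, these conditions hold on a set of positive density. They imply (i) and (ii). Remove a set of density zero so that (iii) holds, by Lemma 5, and so that $f$ is transverse to every $V_{\mathbb Q}$, by the classical Bertini theorem.

For each stratum, the closed subscheme $\{f=0,\ \nabla f=0\}$ now has empty generic fibre and finite closed fibres. It is therefore a finite set. It has no point above $\Pi$. At every other closed point of $V$, the form $f$ is transverse to the fibre $V_p$, and hence to $X$. ∎

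## 5. Proof of Theorem A

**Lemma 6** (Belyi). *Let $K$ be a field of characteristic zero and let $\Sigma\subset\overline K$ be finite. There is a nonconstant $P\in K[\xi]$ that maps $\Sigma$ and all roots of $P'$ into $K$.*

*Proof.* Induct on the total number $s$ of conjugates of elements of $\Sigma\setminus K$. If $s=0$, take $P=\xi$. Otherwise let $P_1\in K[\xi]$ have exactly these $s$ conjugates as simple roots. It maps $\Sigma$ into $K$. Its critical values form a Galois-stable set $\Sigma_1$ with at most $s-1$ elements. Choose $P_2$ for $\Sigma_1$ by induction, and take $P=P_2\circ P_1$. ∎

**Proposition 7.** *Suppose that $X,Z\subset\mathbb A^n_{\mathbb Z}$, and let $\lambda$ be an integral linear form. There are $k\ge1$, $t\in\lambda^k+\mathbb Z[x]_{<k}$ and $w\in\mathbb Z[x]$ with the following property. For every large $e$, the function*
$$f=g(t)+w$$
*satisfies (i)–(iv) for a positive-density set of monic $g\in\mathbb Z[T]$ of degree $e$. These give infinitely many distinct sections.*

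*Proof.* Let $N_0$ be the order of the finite ring $H^0(Z,\mathcal O_Z)$.

**Step 1: the function $t$.** We find $t\in\lambda^k+\mathbb Z[x]_{<k}$ such that:

- (t1) $t|_Z=\zeta$;
- (t2) $\operatorname{Crit}(t|V_p)$ is finite for every stratum $V$ and every prime $p$;
- (t3) for $p\mid N_0$, the function $t$ has no zero on any $\operatorname{Crit}(t|V_p)$.

By Lemma 2 and the Chinese remainder theorem, some $t_0\in\mathbb Z[x]$ satisfies (t1), and satisfies (t2) and (t3) for $p\mid N_0$.

Choose a nonconstant monic $J\in\mathbb Z[T]$ such that $J(\lambda)$ is zero on the scheme $Z$ and at every point of every $\operatorname{Crit}(t_0|V_p)$ with $p\mid N_0$. This is possible because elements of finite rings are integral over ℤ. Let $j$ be a large multiple of $N_0$, and put $h=J(\lambda)^j$ and $k=j\deg J>\deg t_0$.

Suppose that $t\equiv h+t_0\pmod{N_0}$. Then $t|_Z=\zeta$. For $p\mid N_0$ we have $\nabla h=0$ on $V_p$, so $t$ and $t_0$ have the same critical points there. They also take the same values at those points. Thus all requirements at the primes dividing $N_0$ hold.

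For $j$ large, Lemmas 1(a) and 3 show that a positive-density subset of $h+\mathbb Z[x]_{<k}$ satisfies this congruence together with (t2) at all other primes. Fix such a $t$.

By (t2), each $\operatorname{Crit}(t|V_{\mathbb Q})$ is also finite. So $t$ is nonconstant on every component of $X_{\mathbb Q}$ and on every fibre component of a stratum.

**Step 2: the function $w$.** For a horizontal stratum $V$, let $E_V=\operatorname{Crit}(t|V)_{\rm red}$ and $V'=V\setminus E_V$. The morphism
$$t:V'\to\mathbb A^1_{\mathbb Z}=\operatorname{Spec}\mathbb Z[T]$$
is smooth. Let $V'_K$ be its fibre over $K=\mathbb Q(T)$.

If $m\ge3$, choose an integral linear form $y$ that is algebraically independent of $t$ on every component of $X_{\mathbb Q}$. A general one will do. If $m=2$, put $y=0$.

Since $K$ has characteristic zero, the critical values of $y$ on the smooth $K$-schemes $V'_K$ form a finite set $\Sigma\subset\overline K$. Take $P$ from Lemma 6. Multiply it by a nonzero element of $\mathbb Z[T]$ so that $P\in\mathbb Z[T,\xi]$ and so that its values on $\Sigma$ and on the roots of $\partial P/\partial\xi$ form a finite set $\mathcal R_0\subset\mathbb Z[T]$.

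Put $w_0=P(t,y)$. By the chain rule, every critical value of $w_0$ on $V'_K$ belongs to $\mathcal R_0$.

Let $\Gamma_V\subset V'$ be the zero locus of $dw_0$ in $\Omega^1_{V'/\mathbb A^1_{\mathbb Z}}$. Choose a nonzero $\delta\in\mathbb Z[T]$ such that $\delta(t)$ vanishes on:

- every $E_V$;
- every irreducible component of every $\Gamma_V$ that does not dominate $\mathbb A^1_{\mathbb Z}$.

This is possible because none of these finitely many sets has dense image.

Let $\theta_1,\dots,\theta_l$ be the values of $t$ at the finitely many points of the schemes $(E_V)_{\mathbb Q}$. Put
$$A=\#\mathcal R_0+2+\sum_i\deg\theta_i .$$
Choose $N\geq 1$ divisible by $N_0$, by the characteristics of the vertical strata, and by all primes $p\le A$. Enlarge it so that each $E_V[1/N]$ is finite étale over $\mathbb Z[1/N]$. Finally, set
$$w=N\,\delta(t)^2\,w_0,\qquad \mathcal R=\{0\}\cup N\delta^2\,\mathcal R_0 .$$

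**Step 3: transversality above $p\nmid N$.** Assume that $e$ exceeds the degrees of the elements of $\mathcal R$, and that $e\geq 2\deg\theta_i$ for all $i$.

*Claim.* Let $p\nmid N$. If $g$ lies in none of the sets $\Omega_p^\rho$ ($\rho\in\mathcal R$) and $\Omega_p^{\theta_i}$, then $f=g(t)+w$ is transverse to every stratum at every closed point above $p$.

Suppose instead that $f\in\mathfrak m_z^2$, where $z\in V$ lies above $p$ and $\mathfrak m_z=\mathfrak m_{V,z}$. The stratum $V$ is horizontal, because $p\nmid N$.

First let $z\in E_V$. The component of $E_V[1/N]$ through $z$ is $\operatorname{Spec}\mathcal O_L[1/N]$ for a number field $L$ unramified outside $N$. On it, $w=0$ and $t$ is some $\theta_i$. Hence $g(\theta_i)$ lies in the square of a prime of $L$ above $p$. That prime is unramified, so $g\in\Omega_p^{\theta_i}$, a contradiction.

Now let $z\in V'$. We show that
$$w-\rho(t)\in\mathfrak m_z^2\quad\text{for some }\rho\in\mathcal R. \tag{$*$}$$
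If $\delta(t)\in\mathfrak m_z$, take $\rho=0$.

Otherwise $N\delta(t)^2$ is a unit at $z$. The relative differential of $f$ over $\mathbb A^1_{\mathbb Z}$ is $N\delta(t)^2\,dw_0$, and it vanishes at $z$. So $z\in\Gamma_V$. By the choice of $\delta$, the point $z$ lies on a component of $\Gamma_V$ whose generic point $\eta$ belongs to $V'_K$.

Thus there is $\rho_0\in\mathcal R_0$ such that $\phi=w_0-\rho_0(t)$ and its differential over $K$ both vanish at $\eta$. In characteristic zero, the map
$$\mathfrak m_\eta/\mathfrak m_\eta^2\to\Omega^1_{V'_K/K}\otimes\kappa(\eta)$$
is injective. Hence $\phi\in\mathfrak m_\eta^2$, and in particular $\phi\in\mathfrak m_z$.

If $\phi\notin\mathfrak m_z^2$, then $\mathcal O_{V,z}/(\phi)$ would be regular of codimension one in $\mathcal O_{V,z}$. The same would hold after localizing at $\eta$, contradicting $\phi\in\mathfrak m_\eta^2$. So $\phi\in\mathfrak m_z^2$, which proves $(*)$ with $\rho=N\delta^2\rho_0$.

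By $(*)$, we have $(g+\rho)(t)\in\mathfrak m_z^2$. Put $\tau=t(z)$. Since $t$ is smooth at $z$, the map $\mathfrak m_\tau/\mathfrak m_\tau^2\to\mathfrak m_z/\mathfrak m_z^2$ is injective. So $g+\rho\in\mathfrak m_\tau^2$, that is, $g\in\Omega_p^\rho$. This contradiction proves the claim.

**Step 4: the primes $p\mid N$.** For large $e$ we choose a class of monic $g$ of degree $e$, modulo $p^{v_p(N)}$, such that:

- $g\bmod p$ is squarefree, and none of its roots is a critical value of $t$ on any $V_p$;
- $g(\zeta)=\zeta$ on the part of $Z$ above $p$.

By (t2), there are only finitely many critical values to avoid. If $p\nmid N_0$, take $g$ irreducible modulo $p$.

If $p\mid N_0$, choose a nonconstant monic $Q\in\mathbb Z[T]$ with $Q(\zeta)=0$. By Dirichlet's theorem for $\mathbb F_p[T]$ [Ro, Theorem 4.8], there are monic irreducible polynomials congruent to $1$ modulo $Q$ in every large degree. Lift one of degree $e-1$ to a monic $g_1\in1+Q\,\mathbb Z[T]$, and take the class of $g=Tg_1$. Its root $0$ is not a critical value, by (t3).

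Let $g$ lie in the chosen class for every $p\mid N$. Since $N\mid w$, we have $f|_Z=g(\zeta)=\zeta$.

On $V_p$, with $p\mid N$, we have $f=g(t)$. At a zero of $f$, both $g'(t)$ and $\nabla t$ are nonzero. So $f$ is transverse to $V_p$.

On each fibre component of $V$ above $p$, the nonconstant function $t$ omits finitely many values, whereas $g\bmod p$ has $e$ distinct roots. So $f$ cuts these components when $e$ is large.

Finally, $g+\rho\equiv g\pmod p$ is squarefree for every $\rho\in\mathcal R$. Hence $g\notin\Omega_p^\rho$.

**Step 5: the sieve.** For $p\mid N$, let $\Omega_p$ be the complement of the class chosen in Step 4. It contains every $\Omega_p^\rho$.

For $p\nmid N$, let $\Omega_p$ be the union of the $\Omega_p^\rho$, the $\Omega_p^{\theta_i}$, and the set of $g$ for which $f$ fails to cut some fibre component of a stratum above $p$. By Lemma 1(b) with $h=t^e+w$, the last set has density at most $p^{-2}$ for all $p$, once $e$ is large. Therefore
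$$\mu(\Omega_p)\le A/p^2<1\qquad(p\nmid N).$$

The sieve $(\Omega_p)$ is admissible, by Theorem BSW and Lemmas 3 and 4. No $\Omega_p$ is everything, so the survivors have positive density. They satisfy (i), (ii) and (iv).

Now apply Lemma 5 with $h=t^e+w$ and $\phi_i=t^{e-i}$. Its hypotheses hold because $\phi_e=1$, because $t$ is nonconstant on each component of $X_{\mathbb Q}$, and because for $m\ge3$ the functions $t$ and $w$ are algebraically independent there. This gives (iii) and infinitely many distinct sections. ∎

**Case (b) of Theorem A.** Apply Proposition 7 with $\lambda=x_1$, and fix a large $e$. Homogenize the resulting polynomials to any degree $d\ge\max(ke,\deg w)$.

**Case (a) of Theorem A.** The closure $\overline X$ is flat of pure dimension two. By Theorem B there is a form $u$ with $u|_Z=1$ that cuts every fibre component of $\overline X$. Then $E=\overline X\cap H_u$ is finite over ℤ.

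Class groups of orders are finite, so $\operatorname{Pic}(E)$ is finite. A suitable large power of $\mathcal O(1)|_E$ therefore has a nowhere vanishing section, which lifts to a form $v$. Replacing $u$ and $v$ by powers, we may assume that both have degree $D_0$.

The monomials of degree $D_0$, divided by $u$, embed $\{u\ne0\}$ as a closed subscheme of an affine space. In these coordinates $\lambda=v/u$ is a linear form. Apply Proposition 7 to $X\setminus E$, to $Z$, and to this $\lambda$.

When $ke>\deg w$, the polynomial $g(t)+w$ equals $\lambda^{ke}$ plus terms of lower degree. So
$$F=u^{ke}\,\big(g(t)+w\big)$$
is a form of degree $D_0ke$, and $F\equiv v^{ke}\pmod u$. Hence $H_F$ does not meet $E$.

Since $u|_Z=1$ and $E$ contains no fibre component of $X$, properties (i)–(iv) pass from $X\setminus E$ to $X$. Take $D=D_0k$. ∎

## 6. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** We follow the depth argument of [GK]. By [GK, Lemma 3.1], if $X$ satisfies $S_b$, then the set
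$$\Sigma^b=\{z\in X:\ \operatorname{depth}\mathcal O_{X,z}=b<\dim\mathcal O_{X,z}\}$$
is finite. Let $\Phi$ be the finite set consisting of the associated points of $X$, the generic points of $X_{\rm sing}$, and the points of $\Sigma^b$ for those $b\le m$ such that $X$ satisfies $S_b$.

Let $Z$ consist of one closed specialization in $X$ of each point of $\Phi$, and put $\zeta=1$. Choose $f$ by Theorem A when it applies, and by Theorem B otherwise.

Then $Y=X\cap H_f$ avoids $\Phi$, so it is an effective Cartier divisor. The rest of (1), and irreducibility, are (ii) and (iii).

Suppose that $X$ satisfies $S_b$, and let $z\in Y$. Since $z\notin\Sigma^b$, the ring $\mathcal O_{X,z}$ is Cohen–Macaulay or has depth at least $b+1$. Passing to $Y$ lowers depth and dimension by one. So $Y$ satisfies $S_b$.

Suppose that $X$ satisfies $R_a$. Then $X_{\rm sing}$ has dimension at most $m-a-1$. Since $Y$ avoids its generic points, $Y\cap X_{\rm sing}$ has codimension at least $a+1$ in $Y$. Under Theorem A, the scheme $Y$ has no other singular points, which proves (3). Under Theorem B, the other singular points are finitely many closed points. They have codimension $m-1$ in $Y$, so $Y$ satisfies $R_a$ when $a\le m-2$.

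Reducedness is $R_0+S_1$, so reducedness and integrality are inherited. Normality is $R_1+S_2$. It is inherited when $m\ge3$ because $1\le m-2$, and when $m=2$ by (3). ∎

**Proof of Corollary D.** Let $\Xi$ be the given finite set. Each point of $\Phi$ is the generic point of $X$ or lies in $X_{\rm sing}$. So in the preceding proof we may choose $Z$ disjoint from $\Xi$.

For each $z\in\Xi$, add $\operatorname{Spec}\mathcal O_{X,z}/\mathfrak m_z^2$ to $Z$, and let $\zeta$ be a nonzero element of $\mathfrak m_z/\mathfrak m_z^2$ there. The resulting section is normal and integral, and it contains $\Xi$ in its regular locus. It meets the generic fibre, so it is flat over ℤ.

After $m-1$ such steps we reach a normal, hence regular, integral curve. If $X$ is projective, this curve is finite over ℤ. It is then the spectrum of the ring of integers of its function field. ∎
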